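\documentclass[review]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{frontmatter}

\title{A Polynomial-Time Algorithm for Weighted Completion Time with a Learning Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider single-machine scheduling with a learning effect. There are $n$ weighted jobs, a job of length $p$ takes time $p\,r^{\alpha}$ if it is processed in position $r$, where $\alpha<0$, and the total weighted completion time is to be minimized. The model is due to Biskup (1999). Mosheiov (2001) showed that Smith's rule fails in it, and the complexity of the problem has been unresolved since then. We show that an optimal schedule can be found with $O(n^8\log n)$ arithmetic operations. The algorithm works for every decreasing log-convex learning curve, and so it also covers exponential learning and DeJong's curve.
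\end{abstract}

\end{frontmatter}

\section{Introduction}

Work gets faster with practice, and the time needed for the $r$-th unit of work is traditionally modelled by a power law~\cite{wright}. Biskup~\cite{biskup99} brought this observation into machine scheduling. In his model a job of length $p_j$ takes time $p_jr^{\alpha}$ in position $r$, where $\alpha<0$ is the learning index. A large literature has grown from it; see the survey~\cite{biskup08} and the monograph~\cite{strusevich}.

On a single machine, processing the shortest jobs first minimizes the total completion time~\cite{biskup99} and the makespan~\cite{mosheiov}. Weights change the picture. Without learning, the total weighted completion time is minimized by Smith's rule, which sorts the jobs by decreasing $w_j/p_j$~\cite{smith}. With learning, it also pays to postpone long jobs, and Mosheiov~\cite{mosheiov} showed that the rule is no longer optimal. For example, let $\alpha=-1$, $(p_1,w_1)=(1,2)$ and $(p_2,w_2)=(2,5)$. Smith's order costs $15$ and the other order costs $12$. Special cases have been solved, such as the one in which shorter jobs have larger weights (see~\cite{bachman,biskup08}). For the general problem, written $1\,|\,p_{jr}=p_jr^{\alpha}\,|\,\sum w_jC_j$, we know of no earlier hardness proof and no polynomial or even pseudo-polynomial algorithm. We prove that it is tractable.

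\begin{theorem}\label{thm:main}
Let $g_1>\dots>g_n>0$ be a log-convex sequence, and let job $j$ take time $g_rp_j$ in position $r$. A schedule of minimum total weighted completion time can be computed with $O(n^8\log n)$ arithmetic operations and comparisons. For rational input, the algorithm runs in polynomial time.
\end{theorem}

The proof views job $j$ as the point $(p_j,w_j)$. In an optimal schedule, a line through each job separates the longer jobs that precede it from those that follow it. This gives a dynamic program over polynomially many sets of jobs. Its states have one numerical parameter, the weight of the jobs still to come, and the main work is to show that the optimal schedule changes only $O(n^2)$ times as this parameter grows. Section~\ref{sec:model} sets up the model and the separating lines. Section~\ref{sec:algorithm} gives the algorithm, and Section~\ref{sec:proof} bounds the number of changes.

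\subsection{Other Related Work}
Bachman and Janiak~\cite{bachman} study position-dependent processing times with further objectives and with release times. In a different family of models, learning depends on the amount of work already done. Smith's rule has been analyzed there as a heuristic~\cite{wang}. Our result does not concern those models.

Three of our tools have precedents. Splitting a schedule at a job of extreme length is the basis of Lawler's algorithm for total tardiness~\cite{lawler}. Monotone dependence of optimal solutions on a parameter is familiar from the work of Topkis~\cite{topkis}, and it bounds the number of breakpoints in parametric minimum cut~\cite{ggt}. The lattice of permutations in Section~\ref{sec:proof} is, up to conventions, the middle order of Bouvel, Ferrari and Tenner~\cite{middle}. We prove all the facts that we use.

\section{Model and Preliminaries}
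\label{sec:model}

\begin{definition}[Weighted Completion Time with Learning]
The input consists of $n$ jobs with lengths $p_j>0$ and weights $w_j>0$, and of factors $g_1>\dots>g_n>0$. The factors are \emph{log-convex}, meaning that $h_r=g_r/g_{r+1}-1$ is nonincreasing in $r$. A schedule $\sigma$ puts job $\sigma(r)$ in position $r$, and this job completes at time $C_{\sigma(r)}=\sum_{i\le r}g_ip_{\sigma(i)}$. The objective is to minimize $\sum_jw_jC_j$.
\end{definition}

The definition covers $g_r=r^\alpha$ with $\alpha<0$, exponential learning $g_r=\beta^{r-1}$ with $0<\beta<1$, and DeJong's curve $g_r=M+(1-M)r^\alpha$ with $0\le M<1$. As is usual in this area, the factors are treated as given numbers. If they are irrational and one wants to count bit operations, one can replace the $h_r$ by nonincreasing rational upper approximations with error at most $\varepsilon/(2n)$, where $\varepsilon\le1$. Theorem~\ref{thm:main} then gives a schedule within a factor $1+\varepsilon$ of the optimum, with a running time that is polynomial in $\log(1/\varepsilon)$.

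We assume $n\ge2$ and append $g_{n+1}=g_n^2/g_{n-1}$, so that $h_1\ge\dots\ge h_n>0$. We also write $g(r)$ for $g_r$, and $w(D)$ for the total weight of a set $D$. The jobs are numbered by nondecreasing length, and jobs of equal length by nonincreasing weight. Identical jobs are interchangeable, so we keep them in the order of their numbers.

\paragraph{Tails} We use a slightly more general objective with a \emph{tail} $x\ge0$:
\begin{equation}\label{eq:cost}
F_x(\sigma)=\sum_jw_jC_j+x\,C_{\sigma(n)}=\sum_{r=1}^n g_r\,p_{\sigma(r)}W_r,
\qquad W_r=x+\sum_{i\ge r}w_{\sigma(i)}.
\end{equation}
Suppose that a set $S$ fills the positions $a,\dots,b$. The terms of the last sum with $a\le r\le b$ form an instance of the same kind. Its factors are $g_a,\dots,g_{b+1}$, and its tail is the weight that follows $S$. We call this instance a \emph{block}, and write $f(S,a,x)$ for its optimal value when the tail is $x$.

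\paragraph{Two estimates} Let $r<r'$ and $W\ge0$, and let $\omega_{r+1},\dots,\omega_{r'}$ be positive numbers with sum $\omega$. We have $g_r-g_{r'}=\sum_{i=r+1}^{r'}h_{i-1}g_i$. In this range, $h_{r'}\le h_{i-1}\le h_r$ and $g_{r'}\le g_i<g_r$. Therefore
\begin{align}
\sum_{i=r+1}^{r'}g_i(\omega_i+h_{r'}W)&<g_r(W+\omega)-g_{r'}W,\label{eq:before}\\
\sum_{i=r+1}^{r'}g_i(\omega_i+h_{r}W)&\ge g_rW-g_{r'}(W-\omega).\label{eq:after}
\end{align}

\begin{definition}[Line of a job]
Let job $j$ have position $r$ in a schedule. Put $\lambda_j=h_rW_r$ and $\theta_j=(w_j+\lambda_j)/p_j$. The \emph{line} of $j$ is $L_j(t)=\theta_jt-\lambda_j$. It passes through $(0,-\lambda_j)$ and $(p_j,w_j)$.
\end{definition}

\begin{lemma}\label{lem:lines}
In an optimal schedule, the slopes $\theta_j$ strictly decrease from each job to the next. Moreover, for all jobs $j<k$, job $k$ precedes job $j$ if and only if $w_k>L_j(p_k)$.
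\end{lemma}

\begin{proof}
Put $V_r=g_rW_r$. Let jobs $u$ and $v$ have positions $r<r'$, and put
\[T=\sum_{r<i<r'}g_ip_{\sigma(i)}+g_{r'}p_u.\]
By~\eqref{eq:cost}, exchanging $u$ and $v$ adds $(p_v-p_u)(V_r-V_{r'})-(w_v-w_u)T$ to the cost. Hence
\begin{equation}\label{eq:swap}
(w_v-w_u)\,T\le(p_v-p_u)(V_r-V_{r'}).
\end{equation}
If $r'=r+1$, then $T=g_{r+1}p_u$ and $V_r-V_{r'}=g_{r+1}(w_u+\lambda_u)$. So~\eqref{eq:swap} says that $(w_v+\lambda_u)/p_v\le\theta_u$. Since $\lambda_v<\lambda_u$, we get $\theta_v<\theta_u$.

We prove the second claim by induction on the distance between the positions of $j$ and $k$. Suppose first that some job $i<j$ is scheduled between them. If the order is $k,i,j$, then $w_j\le L_i(p_j)$ and $\theta_i>\theta_j$, so $L_j(p_k)\le L_i(p_k)<w_k$. If the order is $j,i,k$, then $w_j>L_i(p_j)$ and $\theta_j>\theta_i$, so $L_j(p_k)>L_i(p_k)\ge w_k$.

It remains to treat the case in which every job $m$ between them has $m>j$. The claim holds for each pair $j,m$ by induction.
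\begin{itemize}
\item Let $j$ have position $r$ and $k$ position $r'>r$. Job $j$ and the jobs in between satisfy $\theta_jp_m\ge w_m+h_rW_r$. So~\eqref{eq:after} gives $\theta_jT\ge V_r-V_{r'}$. Now~\eqref{eq:swap} yields $w_k-w_j\le\theta_j(p_k-p_j)$, that is, $w_k\le L_j(p_k)$.
\item Let $k$ have position $r$ and $j$ position $r'>r$. If $p_k=p_j$, then~\eqref{eq:swap} gives $w_k\ge w_j$, so the two jobs are identical and out of order. Hence $p_k>p_j$. Put $\kappa=(w_k-w_j)/(p_k-p_j)$. By~\eqref{eq:swap}, $\kappa T\ge V_r-V_{r'}$. Suppose that $w_k\le L_j(p_k)$, that is, $\kappa\le\theta_j$. Then $\kappa p_k=w_k+\kappa p_j-w_j\le w_k+\lambda_j$. The jobs in between satisfy $\kappa p_m\le\theta_jp_m<w_m+\lambda_j$. Since $\lambda_j=h_{r'}W_{r'}$, estimate~\eqref{eq:before} gives $\kappa T<V_r-V_{r'}$, a contradiction.\qedhere
\end{itemize}
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

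The cost $F_x(\sigma)$ is an affine function of $x$ whose slope is the makespan of $\sigma$. So the optimal value is concave and piecewise linear in $x$. The algorithm relies on the following bound, which is proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:pieces}
For every instance with $n$ jobs, the function $x\mapsto\min_\sigma F_x(\sigma)$ has at most $\binom n2+1$ linear pieces on $x\ge0$.
\end{proposition}

\subsection{States}
For a job $j$ and $\lambda\ge0$, let
\[U(j,\lambda)=\{k>j:\ p_jw_k-p_kw_j>(p_k-p_j)\lambda\}.\]
These are the jobs $k>j$ that lie strictly above the line through $(0,-\lambda)$ and $(p_j,w_j)$. The set shrinks as $\lambda$ grows. It therefore takes at most $n$ values, each on an interval of $\lambda$. We call these values the \emph{cuts} of $j$.

A \emph{state} is a tuple $(u,U;v,U';a)$, where $U$ is a cut of job $u$ and $U'$ is a cut of job $v$. We also allow $u=0$ with $U=\emptyset$, and $v=0$ with $U'=\{1,\dots,n\}$. The state stands for the block
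\[S=\{k>\max(u,v):\ k\notin U,\ k\in U'\}\]
in positions $a,\dots,b$, where $b=a+|S|-1$. The intended meaning is that $u$ comes just before the block and $v$ just after it. We require $a\ge1$ and $b\le n$, and further $a\ge2$ if $u\ne0$ and $b<n$ if $v\ne0$. There are $O(n^5)$ states.

A tail $x\ge0$ is \emph{valid} for the state if
\begin{align*}
U&=U(u,\lambda_u),&&\text{where }\lambda_u=h_{a-1}\bigl(w_u+w(S)+x\bigr),&&\text{or }u=0;\\
U'&=U(v,\lambda_v),&&\text{where }\lambda_v=h_{b+1}\,x,&&\text{or }v=0.
\end{align*}
The valid tails form an interval, which may be empty. The original problem is the state with $u=v=0$ and $a=1$, at the valid tail $x=0$.

\subsection{Splitting a state}
Let $S\neq\emptyset$ and $j=\min S$. For a cut $K$ of $j$, put
\[A=\{k>j:\ k\notin U,\ k\in K\},\qquad B=\{k>j:\ k\notin K,\ k\in U'\}.\]
We call $K$ \emph{admissible} if $A$ and $B$ partition $S\setminus\{j\}$. In that case put $r=a+|A|$. The \emph{left child} $(u,U;j,K;a)$ has job set $A$, and the \emph{right child} $(j,K;v,U';r+1)$ has job set $B$.

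\begin{lemma}\label{lem:split}
Let $x$ be valid for a state with $S\ne\emptyset$. There is an admissible cut $K$ such that $x'=x+w_j+w(B)$ is valid for the left child, $x$ is valid for the right child, and
\[f(S,a,x)=f(A,a,x')+g_rp_jx'+f(B,r+1,x).\]
\end{lemma}

\begin{proof}
Take an optimal schedule of the block. Let $L_j$ be the line of $j$ in it, and put $K=U(j,\lambda_j)$. By Lemma~\ref{lem:lines}, the jobs of $S$ that precede $j$ are those in $K$.

If $u\ne0$, let $L_u$ be the line through $(0,-\lambda_u)$ and $(p_u,w_u)$. We have $\lambda_j\le\lambda_u$, so $L_j(0)\ge L_u(0)$. Since $j\notin U$, we have $L_j(p_j)\le L_u(p_j)$. Hence $L_j\le L_u$ on $[p_j,\infty)$, and every $k>j$ outside $K$ is outside $U$. If $v\ne0$, then in the same way $\lambda_j\ge\lambda_v$ and $j\in U'$ give $L_j>L_v$ on $[p_j,\infty)$, so $K\subseteq U'$. Both conclusions are trivial when $u=0$ or $v=0$, respectively.

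It follows that $A=S\cap K$ and $B=S\setminus(K\cup\{j\})$. So $K$ is admissible, $j$ has position $r$, and $\lambda_j=h_rx'$. The validity conditions of the two children now say that $K=U(j,\lambda_j)$, together with the conditions of the parent, whose values $\lambda_u$ and $\lambda_v$ are unchanged. The formula follows from~\eqref{eq:cost}, because the orders of $A$ and $B$ must be optimal for their blocks.
\end{proof}

\subsection{The dynamic program}
For each state we compute a list of at most $\binom n2+1$ schedules of its block. The list will contain an optimal schedule for every valid tail. A schedule is stored as its affine cost function and two pointers. States are processed by increasing $|S|$. If $S=\emptyset$, the list holds the empty schedule. Otherwise, if no tail is valid, the list is empty.

In all other cases we form \emph{candidates}. For each admissible cut, we concatenate a schedule from the list of the left child, the job $j$, and a schedule from the list of the right child. Every candidate is a schedule of $S$. By Lemma~\ref{lem:split} and induction, the lower envelope of their cost functions equals $f(S,a,\cdot)$ on the interval of valid tails. We keep one candidate for each piece of the envelope on that interval. Proposition~\ref{prop:pieces}, applied to the block, shows that the list is short enough.

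For a fixed cut, the best candidate at $x$ combines the best left schedule at $x+w_j+w(B)$ with the best right schedule at $x$. Merging the breakpoints of the two children therefore produces the $O(n^2)$ candidates that matter. A state has $O(n^3)$ such candidates in all, and their envelope takes $O(n^3\log n)$ operations. The total is $O(n^8\log n)$.

Every stored function is the cost of an actual schedule. Every breakpoint is an intersection of two such functions, or comes from a single validity condition. So for rational input all numbers have polynomial size. This proves Theorem~\ref{thm:main}, given Proposition~\ref{prop:pieces}.

\section{Proof of Proposition~\ref{prop:pieces}}
\label{sec:proof}

\subsection{From a lattice to few pieces}
Assume for now that $p_1<\dots<p_n$. The \emph{code} of a schedule $\sigma$ is $(c_1^\sigma,\dots,c_n^\sigma)$, where $c^\sigma_k$ is the number of jobs $j<k$ that precede $k$. We recover $\sigma$ by inserting the jobs $1,\dots,n$ in turn, with $k$ in place $c_k^\sigma+1$. Every integer vector with $0\le c_k<k$ is a code. We write $\sigma\le\tau$ if $c^\sigma_k\le c^\tau_k$ for all $k$. The \emph{join} and the \emph{meet} of two schedules are the schedules whose codes are the coordinatewise maximum and minimum.

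Fix $P>p_n$. At an abscissa $t\in(0,P)$ that is not a job length, a job is \emph{short} if $p_j<t$ and \emph{long} otherwise. The $i$-th short job of a schedule has \emph{level} $i$. For the job of level $i$ in $\sigma$ we use the following notation:
\begin{itemize}
\item $r_i^\sigma(t)$ is its position, and $W_i^\sigma(t)$ is the value of $W_r$ at that position;
\item $Q_i^\sigma(t)$ is the set of long jobs that precede it, and $q_i^\sigma(t)=|Q_i^\sigma(t)|=r_i^\sigma(t)-i$;
\item $X_i^\sigma(t)$ is $x$ plus the weight of the short jobs of level at least $i$.
\end{itemize}
Sums over $i$ range over the levels that exist at $t$. Finally, let $G(r)=g_1+\dots+g_r$.

\begin{lemma}\label{lem:order}
If $\sigma\le\tau$, then $Q_i^\tau(t)\subseteq Q_i^\sigma(t)$ for all $t$ and $i$. If also $\sigma\ne\tau$, then $\tau$ has a smaller makespan than $\sigma$.
\end{lemma}

\begin{proof}
Insert the long jobs in increasing order, and follow the job that starts at level $i$ in each schedule. Let $\ell^\sigma$ and $\ell^\tau$ be the current places of these two jobs. Initially they are equal. Suppose that $\ell^\tau\le\ell^\sigma$, and that $k$ is inserted before the followed job in $\tau$. Then $c_k^\sigma\le c_k^\tau<\ell^\tau\le\ell^\sigma$, so the same happens in $\sigma$. This proves the inclusion and preserves $\ell^\tau\le\ell^\sigma$.

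The makespan of $\sigma$ is $P\,G(n)-\int_0^P\sum_ig(r_i^\sigma(t))\,dt$, and $r_i^\tau(t)\le r_i^\sigma(t)$. If the makespans are equal, the short jobs occupy the same set of positions in both schedules for every $t$. This forces $\sigma=\tau$.
\end{proof}

\begin{lemma}\label{lem:lattice}
If two schedules are optimal for the same tail, then so are their join and their meet.
\end{lemma}

The remaining subsections prove this lemma. We first deduce Proposition~\ref{prop:pieces} from it.

For every $x$ there is a greatest and a least optimal schedule. By Lemma~\ref{lem:order}, the greatest is the only optimal schedule of minimum makespan, so it is the unique optimum for slightly larger tails. Likewise, the least is the unique optimum for slightly smaller tails. Thus the greatest optimal schedule increases whenever it changes. Since $0\le\sum_kc_k\le\binom n2$, it takes at most $\binom n2+1$ values.

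Now allow equal lengths. Choose a tail in the interior of each linear piece. Perturb the lengths so that they become distinct, by so little that at each chosen tail the new optimal schedules are also optimal for the original instance. The greatest new optimal schedules at these tails are pairwise different, because their original makespans are the slopes of different pieces. So there are again at most $\binom n2+1$ pieces.

\subsection{Curves}
Let the lengths be distinct, and let $\pi$ and $\pi'$ be optimal for the tail $x$. We denote their join by $\vee$ and their meet by $\wedge$. Each job has a line $L_j$ in $\pi$ and a line $L'_j$ in $\pi'$. Within each of the two schedules, these lines have the following properties.
\begin{itemize}
\item[(R1)] The slopes are positive and strictly decrease along the schedule.
\item[(R2)] For $j<k$, the point $(p_k,w_k)$ is strictly above the line of $j$ if $k$ precedes $j$, and strictly below it otherwise.
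\item[(R3)] Let $j$ have position $r$ and slope $\theta$, and let $W=W_r$. Let $D$ be a nonempty set of $d$ jobs longer than $j$. If they all precede $j$, and $T$ is their total processing time when they are placed in any order in positions $r-d+1,\dots,r$, then
\[\theta T<g_{r-d}\bigl(W+w(D)\bigr)-g_rW.\]
If they all follow $j$, and $T$ is their total processing time when they are placed in any order in positions $r+1,\dots,r+d$, then
\[\theta T\ge g_rW-g_{r+d}\bigl(W-w(D)\bigr).\]
\item[(R4)] Among all $2n$ lines, no two are parallel, and two lines meet at the abscissa $p_k$ only if they are the two lines of job $k$.
\end{itemize}
More precisely, Lemma~\ref{lem:lines} gives (R1), and it gives (R2) with ``weakly below''. Together with \eqref{eq:before} and \eqref{eq:after}, it gives (R3). We then rotate every line about the point of its job, increasing its slope by a small generic amount. This keeps (R1) and (R3), makes (R2) strict, and gives (R4). From now on we use the rotated lines.

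By (R1) and (R2), if one job precedes another, then its line is the higher of the two wherever both jobs are short. Let $y_i^\pi(t)$ be the height at $t$ of the line of the job of level $i$ in $\pi$, and define $y_i^{\pi'}(t)$ in the same way. Put
\[y_i^\vee=\max(y_i^\pi,y_i^{\pi'}),\qquad y_i^\wedge=\min(y_i^\pi,y_i^{\pi'}).\]
For each of the four schedules $\sigma$, the sequence $y_1^\sigma(t),y_2^\sigma(t),\dots$ is decreasing. Let $\theta_i^\sigma(t)>0$ be the derivative of $y_i^\sigma$. It exists for all but finitely many $t$.

\begin{lemma}\label{lem:curves}
Let $\sigma$ be one of $\pi,\pi',\vee,\wedge$. As $t$ approaches $p_k$ from the left, the limit of $y_i^\sigma(t)$ is greater than $w_k$ for $i\le c_k^\sigma$ and smaller than $w_k$ for $i>c_k^\sigma$. As $t$ passes $p_k$, the sequence $(y_i^\sigma)_i$ changes only by the insertion of $w_k$ in place $c_k^\sigma+1$.
\end{lemma}

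\begin{proof}
For $\pi$ and $\pi'$ this is (R2). The first statement is preserved by taking maxima and minima. For the second, put $y_0=+\infty$ and $y_k=-\infty$. Inserting $w_k$ into a decreasing sequence replaces $y_i$ by
\[\max\{y_i,\min\{y_{i-1},w_k\}\}=\min\{y_{i-1},\max\{y_i,w_k\}\}.\]
The left form commutes with taking the maximum of two sequences, and the right form commutes with taking the minimum.
\end{proof}

So if we follow a fixed job $j$ through its changing levels in $\sigma$, the heights form a continuous increasing function on $[p_j,P]$ that starts at $w_j$. We call it the \emph{curve} of $j$ in $\sigma$. The curves in $\pi$ and $\pi'$ are straight, while those in $\vee$ and $\wedge$ may bend.

\begin{lemma}\label{lem:weights}
For $\sigma\in\{\pi,\pi'\}$ and all $t,i$, we have $X_i^\wedge(t)\le X_i^\sigma(t)\le X_i^\vee(t)$.
\end{lemma}

\begin{proof}
Let $\sigma\le\tau$ be two of the four schedules. We show $X^\sigma_i\le X^\tau_i$ by induction on the number of short jobs, with the convention that $X_i=x$ when $i$ exceeds that number by one. When job $k$ becomes short, $X_i$ changes to $X_i+w_k$ if $i\le c_k+1$, and to $X_{i-1}$ otherwise. Only the case $c_k^\sigma+1<i\le c_k^\tau+1$ needs an argument. In this case the curve of level $i-1$ in $\sigma$ passes below $(p_k,w_k)$. Curves increase, so the job of that level weighs less than $w_k$. Hence $X_{i-1}^\sigma<X_i^\sigma+w_k\le X_i^\tau+w_k$.
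\end{proof}

\subsection{Comparing the four costs}
We will show that
\[\Delta=F_x(\pi)+F_x(\pi')-F_x(\vee)-F_x(\wedge)\]
is nonnegative. This proves Lemma~\ref{lem:lattice}. Throughout, we ignore the finitely many abscissas at which a job becomes short or two lines meet.

\paragraph{The cost as an integral} Write $p_j=P-\int_0^P[p_j<t]\,dt$ in~\eqref{eq:cost}, where $[\cdot]$ denotes an indicator. This gives
\[F_x(\sigma)=P\sum_rg_rW_r-\int_0^P\sum_ig(r_i^\sigma)W_i^\sigma\,dt.\]
Here $\sum_rg_rW_r=xG(n)+\sum_rw_{\sigma(r)}G(r)$. The weight of a job equals the final height of its curve minus the integral of the slope of that curve. At $t=P$, levels and positions coincide. Therefore, for each of the four schedules,
\[F_x(\sigma)=PxG(n)+P\sum_rG(r)\,y_r^\sigma(P)-\int_0^P\sum_i\Bigl(P\,\theta_i^\sigma\,G(r_i^\sigma)+g(r_i^\sigma)W_i^\sigma\Bigr)dt.\]
The terms outside the integral cancel in $\Delta$, since $y^\vee+y^\wedge=y^\pi+y^{\pi'}$.

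For a pair $(t,i)$, the superscript $+$ will refer to whichever of $\pi,\pi'$ has the larger value of $y_i(t)$, and the superscript $-$ to the other. Thus $\theta^\vee=\theta^+$ and $\theta^\wedge=\theta^-$. We omit the arguments $(t,i)$ when they are clear. By Lemma~\ref{lem:order}, the sets
\[D^+=Q^+\setminus Q^\vee,\qquad D^-=Q^\wedge\setminus Q^-\]
have sizes $r^+-r^\vee$ and $r^\wedge-r^-$. Also
\[W^\vee=W^++w(D^+)+(X^\vee-X^+),\qquad W^\wedge=W^--w(D^-)-(X^--X^\wedge).\]
Define
\begin{align*}
E^+&=g(r^\vee)\bigl(W^++w(D^+)\bigr)-g(r^+)W^+,\\
E^-&=g(r^-)W^--g(r^\wedge)\bigl(W^--w(D^-)\bigr),\\
R&=g(r^\vee)(X^\vee-X^+)-g(r^\wedge)(X^--X^\wedge).
\end{align*}
Substituting, we obtain
\begin{equation}\label{eq:delta}
\begin{split}
\Delta=\int_0^P\sum_i\Bigl(&E^+-P\theta^+\bigl(G(r^+)-G(r^\vee)\bigr)\\
&+P\theta^-\bigl(G(r^\wedge)-G(r^-)\bigr)-E^-+R\Bigr)dt.
\end{split}
\end{equation}
The quantities $E^\pm$ are the right-hand sides in (R3). Our plan is to distribute the terms $R$ over smaller abscissas so that the left-hand sides appear as well.

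\paragraph{Tracing $R$ back} Let $t<s$. Write $\ell^\sigma=\ell^\sigma(t,i;s)$ for the level at $s$ of the job that has level $i$ at $t$ in $\sigma$. It equals $i$ plus the number of jobs in $Q_i^\sigma(t)$ that are short at $s$. Hence $\ell^+-\ell^\vee$ is the number of jobs in $D^+$ that are short at $s$, and $\ell^\wedge-\ell^-$ is the corresponding number for $D^-$.

We say that $(t,i)$ is an \emph{upper source} of $(s,\ell)$ if $\ell^\vee<\ell\le\ell^+$, and a \emph{lower source} of $(s,\ell)$ if $\ell^-<\ell\le\ell^\wedge$. Expressing weights through curves once more gives
\[X_\ell^\sigma(s)=x+\sum_{\ell'\ge\ell}y_{\ell'}^\sigma(s)-\int_0^s\sum_i\theta_i^\sigma(t)\,[\ell^\sigma\ge\ell]\,dt.\]
So the quantity $\eta=X^\vee+X^\wedge-X^\pi-X^{\pi'}$ satisfies
\begin{equation}\label{eq:eta}
\eta_\ell(s)=\int_0^s\sum_i\Bigl(\theta^+\,[\ell^\vee<\ell\le\ell^+]-\theta^-\,[\ell^-<\ell\le\ell^\wedge]\Bigr)dt.
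\end{equation}
Put $m^\pm(t,i;s)=r_i^\pm(t)-\ell^\pm(t,i;s)$. This is the number of jobs that are long at $s$ and precede, in the schedule $\pm$, the job that has level $i$ at $t$.

\begin{lemma}\label{lem:reference}
For every $(s,\ell)$ there is an integer $m$ with $q_\ell^\vee(s)\le m\le q_\ell^\wedge(s)$ such that $m\le m^+$ for every upper source and $m\ge m^-$ for every lower source.
\end{lemma}

\begin{proof}
The job of an upper source has level at least $\ell$ at $s$. By Lemma~\ref{lem:order}, its value $m^+$ is at least $q^\vee_\ell(s)$. The job of a lower source has level less than $\ell$ at $s$, so $m^-\le q_\ell^\wedge(s)$. It therefore suffices to prove $m^-\le m^+$ for every lower source and every upper source. This is clear from the levels if the two jobs are taken from the same schedule. By symmetry, we may assume that the lower source gives job $j$ in $\pi$ and the upper source gives job $k$ in $\pi'$.

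\emph{Both lines are involved in a crossing.} Follow $L_j$ to the right from the abscissa of its source. As long as it is the lower of the two lines at its level, it coincides with a curve of $\wedge$. By Lemma~\ref{lem:curves}, that curve and $j$ then change levels together. The line cannot cease to be the lower one at a job length, because curves are continuous and (R4) holds. Since $\ell^-<\ell^\wedge$, there is an abscissa $t_j<s$ at which $j$ is short and $L_j$ meets a less steep line $L'_{k'}$, where $k'$ has the same level in $\pi'$ as $j$ has in $\pi$. In the same way, there is an abscissa $t_k<s$ at which $k$ is short and $L'_k$ meets a steeper line $L_{j'}$, where $j'$ has the same level in $\pi$ as $k$ has in $\pi'$.

\emph{Deriving a contradiction.} Suppose that $m^->m^+$. Then some job $z$ with $p_z>s$ precedes $j$ in $\pi$ and follows $k$ in $\pi'$. By (R2),
\begin{equation}\label{eq:z}
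L_j(p_z)<L'_k(p_z).
\end{equation}
Let $t^*=\max(t_j,t_k)$. For $t\ge t^*$, let $\delta(t)$ be the level of $k$ in $\pi'$ minus the level of $j$ in $\pi$. We claim that $\delta(t^*)<0$ and $L_j(t^*)<L'_k(t^*)$.
\begin{itemize}
\item Let $t^*=t_j$. If $\delta(t^*)\ge0$, then $k$ equals or follows $k'$. So $L'_k\le L'_{k'}<L_j$ to the right of $t^*$, contrary to~\eqref{eq:z}. Hence $k$ precedes $k'$, and $L'_k(t^*)>L'_{k'}(t^*)=L_j(t^*)$.
\item Let $t^*=t_k$. If $\delta(t^*)\ge0$, then $j$ equals or precedes $j'$. So $L_j\ge L_{j'}>L'_k$ to the right of $t^*$, contrary to~\eqref{eq:z}. Hence $j$ follows $j'$, and $L_j(t^*)<L_{j'}(t^*)=L'_k(t^*)$.
\end{itemize}
By the claim and~\eqref{eq:z}, we have $L_j<L'_k$ on all of $[t^*,s]$. Consider a job that becomes short in this interval. If it precedes $k$ in $\pi'$, it lies above $L'_k$, hence above $L_j$, and so it precedes $j$ in $\pi$. Thus $\delta$ does not increase, and $\delta(s)<0$. But at $s$ the level of $k$ is at least $\ell$ and the level of $j$ is less than $\ell$. This is a contradiction.
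\end{proof}

\paragraph{Completing the proof} For each $(s,\ell)$, take the least integer $m$ allowed by Lemma~\ref{lem:reference}, and put $\gamma_\ell(s)=g(\ell+m)$. This is a step function of $s$, and it satisfies $g(r_\ell^\wedge(s))\le\gamma_\ell(s)\le g(r_\ell^\vee(s))$. Both differences in the definition of $R$ are nonnegative by Lemma~\ref{lem:weights}. Hence $R\ge\gamma_\ell(s)\,\eta_\ell(s)$ at $(s,\ell)$. Insert this bound and~\eqref{eq:eta} into~\eqref{eq:delta}, and exchange the order of integration. The result is
\begin{equation}\label{eq:final}
\Delta\ge\int_0^P\sum_i\Bigl((E^+-\theta^+T^+)+(\theta^-T^--E^-)\Bigr)dt,
\end{equation}
where
\begin{align*}
T^+&=P\bigl(G(r^+)-G(r^\vee)\bigr)-\int_t^P\sum_{\ell^\vee<\ell\le\ell^+}\gamma_\ell(s)\,ds,\\
T^-&=P\bigl(G(r^\wedge)-G(r^-)\bigr)-\int_t^P\sum_{\ell^-<\ell\le\ell^\wedge}\gamma_\ell(s)\,ds.
\end{align*}
Fix $(t,i)$. We check that both brackets in~\eqref{eq:final} are nonnegative. A bracket vanishes if its set $D^\pm$ is empty, so assume that the set is nonempty.
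\begin{itemize}
\item Place $D^+$ in positions $r^\vee+1,\dots,r^+$ by decreasing length. The jobs of $D^+$ that are short at $s$ then occupy the last $\ell^+-\ell^\vee$ of these positions. These are the positions $\ell+m^+$ with $\ell^\vee<\ell\le\ell^+$. So the total processing time of $D^+$ is given by the formula for $T^+$ with $g(\ell+m^+)$ in place of $\gamma_\ell(s)$. By Lemma~\ref{lem:reference}, $\gamma_\ell(s)\ge g(\ell+m^+)$, so $T^+$ is at most this total. In the schedule $+$, all jobs of $D^+$ precede the job of level $i$. Hence (R3) gives $\theta^+T^+\le E^+$.
\item Place $D^-$ in positions $r^-+1,\dots,r^\wedge$ by increasing length. The jobs of $D^-$ that are short at $s$ occupy the positions $\ell+m^-$ with $\ell^-<\ell\le\ell^\wedge$. By Lemma~\ref{lem:reference}, $\gamma_\ell(s)\le g(\ell+m^-)$, so $T^-$ is at least the total processing time of $D^-$. In the schedule $-$, all jobs of $D^-$ follow the job of level $i$. Hence (R3) gives $\theta^-T^-\ge E^-$.
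\end{itemize}
Thus $\Delta\ge0$. This proves Lemma~\ref{lem:lattice}, and with it Proposition~\ref{prop:pieces} and Theorem~\ref{thm:main}.

\section{Conclusion}
We have shown that the total weighted completion time on one machine can be minimized in polynomial time under any decreasing log-convex learning curve, including Biskup's power law. We made no attempt to optimize the exponent, and a faster algorithm would be of practical interest. Our arguments use both the monotonicity and the log-convexity of the factors. They do not decide the complexity for arbitrary decreasing factors, or for an aging effect, in which the factors increase.

\end{document}
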